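\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=2.3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{rmk}[teo]{Remark}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\qed}{\hspace*{\fill}\rule{1ex}{1.4ex}\medskip}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\eps}{\epsilon}
\newcommand{\s}{\sigma}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{The Isoperimetric Inequality and the Pascal Principle\\ for the Fractional Brownian Sausage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the volume swept out by a time-dependent open set that is carried along a fractional Brownian motion in $\R^d$. For Hurst index $H\leq 1/2$ and all $d\geq 1$, we prove that the expected volume does not increase when the set is replaced, at each time, by the centered ball of equal volume. This extends the Wiener sausage inequality of Peres and Sousi to processes with long memory. It holds for every continuous isotropic Gaussian process with stationary increments whose mean square displacement is a Bernstein function. For every $H>1/2$ the inequality fails on the line. We also settle the Pascal principle for a Poisson system of fractional Brownian traps. In each dimension, standing still is the best survival strategy against all convex traps with coordinate symmetries if and only if $H\leq 1/2$, and it is then the only optimal strategy.
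\end{abstract}

\section{Introduction}
Let $X:=(X_s)_{s\geq 0}$ be a fractional Brownian motion in $\R^d$ with Hurst index $H\in(0,1)$, and attach to $X_s$ an open set whose shape and position may change deterministically with $s$. The region swept out is called a sausage. Is its expected volume smallest when the set is a ball centered at $X_s$? For $H=1/2$ the answer is yes, by the isoperimetric inequality of Peres and Sousi~\cite{PS12}. Their proof and its extension to L\'evy processes~\cite{DSS14} both pass through random walks, and to our knowledge the question was open for every $H\neq 1/2$. We show that the answer is yes in all dimensions when $H\leq 1/2$, and that this range of $H$ cannot be enlarged.

The positive result needs no self-similarity. Throughout, $X$ has continuous paths and $X_0=0$. Its coordinates $X^{(1)},\ldots,X^{(d)}$ are i.i.d.\ centered Gaussian processes with
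$$
\E\big[(X^{(1)}_s-X^{(1)}_u)^2\big]=\varphi(|s-u|).
$$
Fractional Brownian motion is the case $\varphi(s)=s^{2H}$. For a family $D:=(D_s)_{0\leq s\leq t}$ of open subsets of $\R^d$, put
\be\label{V}
V_t(D):=\E\Big[\Big|\bigcup_{0\leq s\leq t}(X_s+D_s)\Big|\Big],
\ee
where $|\cdot|$ is Lebesgue measure. No regularity in $s$ is assumed. We write $V_t(K+f)$ when $D_s=K+f(s)$, and $V_t(K)$ when $D_s=K$. For an open set $A$, let $A^*$ be the open ball centered at $0$ with $|A^*|=|A|$, which may be $\emptyset$ or $\R^d$.

\begin{teo}\label{T:iso}{\bf [Isoperimetric inequality for Gaussian sausages]}
Assume that $\varphi$ is a nonzero Bernstein function, that is,
\be\label{B}
\varphi(s)=bs+\int_{(0,\infty)}(1-e^{-as})\,m(\dd a)
\ee
for some $b\geq 0$ and some measure $m$ with $\int (1\wedge a)\,m(\dd a)<\infty$, not both zero. Then for all $d\geq 1$, all $t>0$ and all families $D$ of open sets,
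\be\label{iso}
V_t(D)\geq V_t(D^*),\qquad\mbox{where } D^*:=(D_s^*)_{0\leq s\leq t}.
\ee
In particular, (\ref{iso}) holds for fractional Brownian motion with $H\leq 1/2$.
\end{teo}
For $H<1/2$, the function $s^{2H}$ has the form (\ref{B}) with $b=0$ and $m(\dd a)$ proportional to $a^{-1-2H}\dd a$. A measure $m$ with finitely many atoms arises for a tagged bead of a Rouse polymer in equilibrium.

When $H>1/2$, shifting an interval back and forth between two positions makes its sausage smaller on average.

\begin{teo}\label{T:fail}{\bf [Failure for $H>1/2$]}
Let $X$ be a fractional Brownian motion with $H>1/2$. Let $r>0$, $I:=(-r,r)$ and $f(s):=(2r+3)\,1_{\{\lfloor s\rfloor\ {\rm odd}\}}$.
\begin{itemize}
\item[\rm (i)] If $d=1$, there is $C<\infty$ such that for all large $t$,
\be\label{fail}
V_t(I+f)\leq V_t(I)-t^{2H-1}(\log t)^{-C}.
\ee
\item[\rm (ii)] If $d\geq 2$, then for all large $t$ there is $R>0$ such that the box $K:=I\times(-R,R)^{d-1}$ satisfies $V_t(K+fe_1)<V_t(K)$, where $e_1:=(1,0,\ldots,0)$.
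\end{itemize}
\end{teo}

Sausage volumes govern the following trapping problem. Place traps at the points of a Poisson process on $\R^d$ with intensity $\rho>0$, and displace them by independent copies of $X$. A trap located at $x$ occupies $x+K$. We call $K$ {\em admissible} if it is nonempty, bounded, open, convex, and invariant under a change of sign of any coordinate. Centered balls and boxes are examples. A particle follows a trajectory $f:[0,t]\to\R^d$ and dies as soon as it lies in a trap. Let $S_t(f)$ be the probability that it is alive at time $t$.

The {\em Pascal principle} is the assertion that $S_t(f)\leq S_t(0)$. It is the upper bound behind the asymptotics of Bray and Blythe~\cite{BB02} for a diffusing particle among diffusing traps. It was proved for lattice random walk traps by Moreau, Oshanin, B\'enichou and Coppey~\cite{MOBC04}, for Brownian balls in~\cite{PS12}, and for balls moving as isotropic unimodal L\'evy processes in~\cite{DSS14}. The earlier results for subdiffusive traps~\cite{YL05,CS14} concern continuous time random walks, whose increments become independent once the jump times are given. Fractional Brownian motion, the other standard model of anomalous diffusion, is not of this kind.

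\begin{teo}\label{T:Pascal}{\bf [Pascal principle for Gaussian traps]}
Assume (\ref{B}), and let $K$ be admissible. Then for all $d\geq 1$, $t>0$ and $f:[0,t]\to\R^d$,
\be\label{Pascal}
S_t(f)\leq S_t(0),
\ee
with equality only if $f$ is constant. For fractional Brownian traps in any given dimension, (\ref{Pascal}) holds for all admissible $K$, all $t$ and all $f$ if and only if $H\leq 1/2$.
\end{teo}

This gives the exact decay rate of the survival probability of a randomly moving particle, provided that it can be confined cheaply enough.

\begin{cor}\label{C:BB}{\bf [Survival asymptotics]}
Let the traps have an admissible shape and perform fractional Brownian motions with $H\leq 1/2$ and $Hd<1$. Let $Y$ be a continuous process, independent of the traps, such that for every $\eps>0$,
\be\label{confine}
\log\P\Big(\sup_{s\leq t}|Y_s|\leq \eps t^H\Big)=o(t^{Hd})\qquad\mbox{as } t\to\infty.
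\ee
Then
\be\label{BB}
\lim_{t\to\infty}t^{-Hd}\log\E[S_t(Y)]=-\rho v,\qquad v:=\E\big[|\{X_s:0\leq s\leq 1\}|\big]\in(0,\infty).
\ee
\end{cor}
Condition (\ref{confine}) holds when $Y$ has the same law as $X$. It also holds when $Y$ is a Brownian motion and $H>1/(d+2)$, since the cost of confinement is then $O(t^{1-2H})$. The corresponding threshold for continuous time random walk traps appears in~\cite{YL05,YOLBK08}.

Theorem~\ref{T:iso} comes from joining two known tools. One is polarization of multiple integrals, as developed by Burchard and Schmuckenschl\"ager~\cite{BS01} and used in~\cite{PS12}. The other is a sign property of inverse covariance matrices from the theory of infinitely divisible squared Gaussian processes~\cite{E03,EK06}. We add a remainder term, which yields the case of equality in Theorem~\ref{T:Pascal}. Theorem~\ref{T:fail} has a different source, namely the many approximate points of increase of $X$ when $H>1/2$.

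In Section~\ref{S:red} we state a polarization inequality and deduce from it Theorem~\ref{T:iso}, Theorem~\ref{T:Pascal} and Corollary~\ref{C:BB}. Section~\ref{S:class} proves that inequality under (\ref{B}). Section~\ref{S:fail}, which is independent of the others, proves Theorem~\ref{T:fail}.

\section{Reduction to a Polarization Inequality}\label{S:red}
We begin by expressing $V_t$ and $S_t$ through a measure on paths. Let $\Omega:=C([0,t],\R^d)$ with the uniform norm, and let
$$
\mu(\cdot):=\int_{\R^d}\P(y+X\in\cdot)\,\dd y.
$$
The law of $X$ is invariant under orthogonal maps, so $\mu$ is invariant under all isometries of $\R^d$. For $F\subset[0,t]$, let
$$
G_F(D):=\{w\in\Omega: w_s\in D_s\mbox{ for some } s\in F\},\qquad G(D):=G_{[0,t]}(D).
$$
Each set $\{w:w_s\in D_s\}$ is open and $\Omega$ is separable. Hence $G(D)$ is open and equals $G_F(D)$ for some countable $F$. A point $y$ lies in the sausage exactly when $y-X\in G(D)$. Since $-X$ has the law of $X$, we see that (\ref{V}) is well defined and that
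\be\label{Vmu}
V_t(D)=\mu(G(D))=\sup_{F\ {\rm finite}}\mu(G_F(D)).
\ee
The trap paths form a Poisson process on $\Omega$ with intensity $\rho\mu$. When $K=-K$, the paths that kill the particle are those in $G(K+f)$. This gives the usual reduction of trapping to an expected range (see e.g.\ \cite{DSS14} or \cite[Sec.~2]{CS14}):
\be\label{SV}
S_t(f)=\exp\{-\rho V_t(K+f)\}.
\ee

Now let $\Pi$ be an open half-space and let $\s$ be the reflection in $\partial\Pi$. The {\em polarization} of an open set $A$ is the open set
$$
A^\Pi:=(A\cap\s A)\cup\big((A\cup\s A)\setminus\overline\Pi\big).
$$
Thus a point of $A\cap\Pi$ is moved to its mirror image whenever that image is not already in $A$. We apply $\s$, polarization and set operations to families and paths separately at each time. Let $\Omega_\Pi$ be the set of paths that stay in $\Pi$.

\begin{prop}\label{P:pol}{\bf [Polarization inequality with remainder]}
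Assume (\ref{B}). For every family $D$ of open sets and every open half-space $\Pi$,
\be\label{pol}
V_t(D)\geq V_t(D^\Pi)+\mu(U),\qquad U:=\big(\Omega_\Pi\cap G(D)\cap G(\s D)\big)\setminus G(D\cap\s D).
\ee
Moreover, $\mu(U)>0$ if $U$ has nonempty interior.
\end{prop}

\noindent
{\bf Proof of Theorem~\ref{T:iso}.} If some $D_s$ has infinite volume, then $V_t(D)=\infty$, so assume that all volumes are finite. By (\ref{Vmu}), we may also assume that $D_s=\emptyset$ for $s$ outside a finite set $F$. Two such families satisfy
\be\label{Lip}
|V_t(D)-V_t(D')|\leq\sum_{s\in F}|D_s\,\triangle\,D'_s|.
\ee
Van Schaftingen~\cite{VS06} proved that there is a single sequence of polarizations whose iterates, applied to any nonnegative $u\in L^1(\R^d)$, converge in $L^1$ to the symmetric decreasing rearrangement of $u$. For indicator functions, this gives half-spaces $\Pi_1,\Pi_2,\ldots$ with $|D_s^{\Pi_1\cdots\Pi_n}\triangle D_s^*|\to0$ for every $s\in F$. By (\ref{pol}), $V_t(D)\geq V_t(D^{\Pi_1\cdots\Pi_n})$, and by (\ref{Lip}) the right side tends to $V_t(D^*)$.
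\qed

\noindent
{\bf Proof of Theorem~\ref{T:Pascal}.} By (\ref{SV}), we must compare $V_t(K+f)$ with $V_t(K)$. The latter is finite, because $\sup_{s\leq t}|X_s|$ has all moments. If $f$ is unbounded, the sausage contains infinitely many disjoint translates of $K$, and $V_t(K+f)=\infty$. So let $f$ be bounded.

Take $\Pi=\{x:x^{(j)}>c\}$. By symmetry of $K$, $\s(K+z)=K+\s z$ for all $z\in\R^d$. Each section of $K$ in the $j$-th coordinate direction is a centered interval or is empty. Hence, for $z\notin\Pi$, the set $K+z$ is contained in $K+\s z$ within $\overline\Pi$, and contains $K+\s z$ outside $\overline\Pi$. Both sets therefore have polarization $K+z$. It follows that
$$
(K+f)^\Pi=K+\tilde f,
$$
where $\tilde f$ is obtained from $f$ by replacing $f^{(j)}$ with $c-|f^{(j)}-c|$.

Choose $c:=(\inf f^{(j)}+\sup f^{(j)})/2$. Then the oscillation of $\tilde f^{(j)}$ is at most half that of $f^{(j)}$. Repeat this step, cycling through the coordinates, and subtract constants, which does not affect $V_t$. By (\ref{pol}), we obtain functions $f_n\to0$ uniformly with $V_t(K+f_n)\leq V_t(K+f)$. Since $K$ is open, $G(K)\subset\liminf_n G(K+f_n)$. Fatou's lemma gives $V_t(K)\leq V_t(K+f)$, which is (\ref{Pascal}).

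Suppose next that $f^{(j)}$ is not constant. With $c$ as above, pick $s_1,s_2$ such that $f^{(j)}(s_1)>c>f^{(j)}(s_2)$. Let $\ell:=\sup\{x^{(j)}:x\in K\}$ and $\Pi':=\{x:x^{(j)}>c+\ell\}\subset\Pi$. For each $s$, one of the points $f(s),\s f(s)$ has $j$-th coordinate at most $c$, so $\Pi'$ misses $(K+f(s))\cap(K+\s f(s))$. On the other hand, $\Pi'$ meets both $K+f(s_1)$ and $K+\s f(s_2)$. Thus
$$
\{w\in\Omega_{\Pi'}: w_{s_1}\in K+f(s_1),\ w_{s_2}\in K+\s f(s_2)\}
$$
is a nonempty open subset of $U$ for $D=K+f$. Proposition~\ref{P:pol} now gives $V_t(K+f)>V_t(K+\tilde f)\geq V_t(K)$.

Finally, (\ref{Pascal}) fails for $H>1/2$ in every dimension, by (\ref{SV}) and Theorem~\ref{T:fail}.
\qed

\noindent
{\bf Proof of Corollary~\ref{C:BB}.} Let $B_\eps$ be the centered open ball of radius $\eps$. The range of $X$ on $[0,1]$ is compact, so $V_1(B_\eps)\downarrow v<\infty$ as $\eps\downarrow0$. Positivity of $v$ follows from the standard second moment argument. The function $g(y):=|B_\eps|^{-1}\int_0^11_{\{|X_s-y|<\eps\}}\dd s$ has integral $1$ and vanishes outside the sausage of $B_\eps$. Bounding the density of $X_s-X_u$ by its maximum gives
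$$
\E\int g(y)^2\,\dd y\leq M:=(2\pi)^{-d/2}\int_0^1\!\!\int_0^1|s-u|^{-Hd}\,\dd s\,\dd u<\infty.
$$
By Cauchy--Schwarz, $V_1(B_\eps)\geq 1/M$, and so $v\geq1/M$.

Since $0\in K$, scaling gives $V_t(K)\geq vt^{Hd}$. If $t$ is large and $\sup_{s\leq t}|Y_s|\leq\eps t^H$, then $K+Y_s\subset B_{2\eps t^H}$ for all $s\leq t$. By (\ref{SV}), scaling and (\ref{Pascal}),
$$
\P\Big(\sup_{s\leq t}|Y_s|\leq\eps t^H\Big)\,e^{-\rho t^{Hd}V_1(B_{2\eps})}\ \leq\ \E[S_t(Y)]\ \leq\ S_t(0)\ \leq\ e^{-\rho vt^{Hd}}.
$$
Take logarithms, divide by $t^{Hd}$, and let $t\to\infty$ and then $\eps\downarrow0$.
\qed

\section{A Class of Gaussian Processes on $\R^d$}\label{S:class}
Here we prove Proposition~\ref{P:pol}. A Brownian path can be reflected after it hits $\partial\Pi$ without changing its law, but this is not available for a process with memory. Instead we observe the path at finitely many times, and condition on its positions up to reflection. Under (\ref{B}), the sides of $\partial\Pi$ on which these positions lie form a ferromagnetic Ising model. The next two lemmas make this precise.

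\begin{lem}\label{L:ferro}
Assume (\ref{B}). Then $\mu$ gives positive mass to every nonempty open subset of $\Omega$. For $0\leq t_1<\cdots<t_n\leq t$, the image of $\mu$ under $w\mapsto(w_{t_1},\ldots,w_{t_n})$ has a density proportional to
\be\label{dens}
p(x):=\exp\Big\{-\sum_{i<j}c_{ij}|x_i-x_j|^2\Big\},\qquad\mbox{with all } c_{ij}\geq0.
\ee
\end{lem}

\begin{lem}\label{L:two}
Let $p$ have the form (\ref{dens}), let $A_1,\ldots,A_n\subset\R^d$ be open, and let $\chi(x)\geq0$ be a measurable function of the distances $h_i:={\rm dist}(x_i,\partial\Pi)$, $1\leq i\leq n$. Then
\be\label{two}
\int\chi(x)p(x)\,1_{\{x_i\in A_i\ {\rm for\ some}\ i\}}\,\dd x\ \geq\ \int\chi(x)p(x)\,1_{\{x_i\in A^\Pi_i\ {\rm for\ some}\ i\}}\,\dd x.
\ee
\end{lem}

The sign condition in (\ref{dens}) is essentially known. For fractional Brownian motion it is tied to Eisenbaum's theorem~\cite{E03} that the squared process is infinitely divisible when $H\leq1/2$; see also~\cite{EK06}. Lemma~\ref{L:two} is a weighted form of the two-point inequality of~\cite{BS01}. We give direct proofs of both.
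\medskip

\noindent
{\bf Proof of Proposition~\ref{P:pol}.} The last assertion is part of Lemma~\ref{L:ferro}. To prove (\ref{pol}), we may assume $V_t(D)<\infty$. Then $G(D^\Pi)\subset G(D)\cup G(\s D)$ also has finite measure. For finite $F$ and $\eta>0$, let $T_{F,\eta}:=\{w:\min_{s\in F}{\rm dist}(w_s,\partial\Pi)<\eta\}$. The two lemmas give
$$
\mu\big(T_{F,\eta}\cap G_F(D)\big)\geq\mu\big(T_{F,\eta}\cap G_F(D^\Pi)\big).
$$
Let $F$ increase to a countable dense set $F_\infty\subset[0,t]$ with $G_{F_\infty}(D)=G(D)$ and $G_{F_\infty}(D^\Pi)=G(D^\Pi)$, and then let $\eta\downarrow0$. With $T$ the set of paths that meet $\partial\Pi$, we obtain
\be\label{touch}
\mu(T\cap G(D))\geq\mu(T\cap G(D^\Pi)).
\ee

By continuity of paths, $\Omega\setminus T$ is the disjoint union of $\Omega_\Pi$ and $\s\Omega_\Pi$. For $w\in\Omega_\Pi$,
\begin{align*}
1_{G(D)}(w)+1_{G(D)}(\s w)&=1_{G(D)\cap G(\s D)}(w)+1_{G(D)\cup G(\s D)}(w),\\
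1_{G(D^\Pi)}(w)+1_{G(D^\Pi)}(\s w)&=1_{G(D\cap\s D)}(w)+1_{G(D)\cup G(\s D)}(w).
\end{align*}
The difference of these two lines is $1_U(w)$. Integrating over $\Omega_\Pi$ and using the $\s$-invariance of $\mu$, we get $\mu(G(D)\setminus T)=\mu(G(D^\Pi)\setminus T)+\mu(U)$. Adding (\ref{touch}) proves (\ref{pol}).
\qed

\noindent
{\bf Proof of Lemma~\ref{L:ferro}.} The measure $\mu$ is a product of $d$ identical factors, so we may take $d=1$. Let $\nu\neq0$ be a finite signed measure on $[0,t]$ with total mass zero. Then
\be\label{nondeg}
\begin{aligned}
{\rm Var}\Big(\int X\,\dd\nu\Big)&=-\frac12\iint\varphi(|s-u|)\,\nu(\dd s)\nu(\dd u)\\
&=b\int_0^t\nu((s,t])^2\,\dd s+\frac12\int m(\dd a)\iint e^{-a|s-u|}\,\nu(\dd s)\nu(\dd u)>0,
\end{aligned}
\ee
where we used that $e^{-a|s|}$ has a strictly positive Fourier transform.

Let $\zeta$ be a standard normal variable independent of $X$. The law of $\zeta+X$ has the same null sets as $\mu$, and by (\ref{nondeg}) every nonzero continuous linear functional of $\zeta+X$ has positive variance. The support of a centered Gaussian measure on a separable Banach space is a closed linear subspace~\cite[Sec.~3.6]{B98}. By the Hahn--Banach theorem, the support here is all of $\Omega$. This proves the first claim.

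For (\ref{dens}) we may assume $n\geq2$. By (\ref{nondeg}), the covariance matrix $\Sigma$ of $(X_{t_j}-X_{t_1})_{2\leq j\leq n}$ is invertible. The required density is therefore proportional to $e^{-\langle x,\Lambda x\rangle/2}$, where the symmetric matrix $\Lambda$ is defined by
$$
\langle x,\Lambda x\rangle=\langle z,\Sigma^{-1}z\rangle,\qquad z:=(x_j-x_1)_{2\leq j\leq n}.
$$
The rows of $\Lambda$ sum to zero, so $\langle x,\Lambda x\rangle=-\sum_{i<j}\Lambda_{ij}(x_i-x_j)^2$. It remains to show that $\Lambda_{ij}\leq0$ for $i\neq j$.

We first treat a stationary covariance $\kappa(s):=\sum_{k=1}^Nv_ke^{-a_k|s|}$, with $v_k>0$ and $0<a_1<\cdots<a_N$. The matrix $\Gamma:=(\kappa(t_i-t_j))_{i,j}$ is positive definite, and we claim that
\be\label{M}
(\Gamma^{-1})_{ij}\leq0\qquad\mbox{for } i\neq j.
\ee
By continuity we may take the $t_i$ rational, and after rescaling time we may take them to be integers. From
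\be\label{Poisson}
\sum_{j\in\Z}e^{-a|j|}e^{ij\theta}=\frac{\sinh a}{\cosh a-\cos\theta},
\ee
convolution with $\kappa$ on $\ell^2(\Z)$ has the positive Fourier multiplier $g(\cos\theta)$, where
$$
g(z):=\sum_{k=1}^N\frac{v_k\sinh a_k}{\cosh a_k-z}.
$$
Between consecutive poles, $g'>0$ and $g$ runs from $-\infty$ to $+\infty$. So $g$ has simple zeros $z_1,\ldots,z_{N-1}>1$. There are no other zeros, since the numerator of $g$ has degree $N-1$. Partial fractions give, for some $\beta\in\R$,
$$
\frac1{g(z)}=\beta-\frac{z}{\sum_kv_k\sinh a_k}-\sum_{k=1}^{N-1}\frac{1}{g'(z_k)\,(z_k-z)}.
$$
By (\ref{Poisson}), each function $1/(z_k-\cos\theta)$ has positive, summable Fourier coefficients. Hence the inverse $Q$ of convolution with $\kappa$ is a positive definite convolution operator whose kernel is summable and is nonpositive off the diagonal. In particular,
\be\label{abs}
\langle|h|,Q|h|\rangle\leq\langle h,Qh\rangle\qquad\mbox{for all real } h\in\ell^2(\Z).
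\ee

For $x\in\R^n$ we have
\be\label{trace}
\langle x,\Gamma^{-1}x\rangle=\min\{\langle h,Qh\rangle: h\in\ell^2(\Z),\ h(t_i)=x_i\mbox{ for all } i\}.
\ee
Indeed, $h_0:=\sum_i(\Gamma^{-1}x)_i\,\kappa(\cdot-t_i)$ satisfies the constraints, and $\langle h_0,Qh_0\rangle=\langle x,\Gamma^{-1}x\rangle$. Since $Qh_0$ is supported on $\{t_1,\ldots,t_n\}$, any other competitor $h$ has $\langle h-h_0,Qh_0\rangle=0$, so $h_0$ is the minimizer. By (\ref{abs}) and (\ref{trace}), replacing the entries of $x$ by their absolute values does not increase $\langle x,\Gamma^{-1}x\rangle$. Taking $x_i=1$, $x_j=-1$ and all other entries zero gives (\ref{M}).

We now return to (\ref{B}). Discretize $m$, and approximate $bs$ by $(b/a)(1-e^{-as})$ with $a$ small. This gives covariances $\kappa_l$ of the above form with
$$
\varphi_l(s):=2(\kappa_l(0)-\kappa_l(s))\to\varphi(s)\qquad\mbox{for every } s\geq0.
$$
Adding $le^{-|s|/l^2}$ to $\kappa_l$ preserves this convergence and ensures that $\kappa_l(0)\to\infty$. Let $\xi$ be a centered Gaussian vector with covariance $\Gamma_l:=(\kappa_l(t_i-t_j))_{i,j}$. As $l\to\infty$, the variance of $\xi_1$ tends to infinity, the covariances ${\rm Cov}(\xi_1,\xi_j-\xi_1)=-\varphi_l(t_j-t_1)/2$ stay bounded, and the covariance matrix of $(\xi_j-\xi_1)_{j\geq2}$ tends to $\Sigma$. By block inversion, the inverse covariance matrix of $(\xi_1,\xi_2-\xi_1,\ldots,\xi_n-\xi_1)$ tends to ${\rm diag}(0,\Sigma^{-1})$. In the original coordinates this says that $\Gamma_l^{-1}\to\Lambda$. Hence (\ref{M}) gives $\Lambda_{ij}\leq0$ for $i\neq j$.
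\qed

\noindent
{\bf Proof of Lemma~\ref{L:two}.} Fix $x\in\Pi^n$. For $\eps\in\{-1,1\}^n$, let $x^\eps_i:=x_i$ if $\eps_i=1$ and $x^\eps_i:=\s x_i$ if $\eps_i=-1$. Since $|x_i-\s x_j|^2=|x_i-x_j|^2+4h_ih_j$,
$$
p(x^\eps)=p(x)\exp\Big\{\sum_{i<j}J_{ij}(\eps_i\eps_j-1)\Big\},\qquad J_{ij}:=2c_{ij}h_ih_j\geq0.
$$
Expand $\exp\{\sum J_{ij}\eps_i\eps_j\}$ as a power series. Its coefficients are nonnegative, and every monomial in $\eps$ has sum $0$ or $2^n$ over $\{-1,1\}^n$. This gives the first Griffiths inequality,
$$
M_S:=\sum_\eps p(x^\eps)\prod_{i\in S}\eps_i\geq0\qquad\mbox{for all } S\subset\{1,\ldots,n\}.
$$

Write $1_{\{x_i^\eps\notin A_i\}}=\alpha_i+\beta_i\eps_i$, and note that $\alpha_i\geq0$. Polarization places the larger of the two values of this indicator at the point $x_i\in\Pi$. Thus $1_{\{x_i^\eps\notin A^\Pi_i\}}=\alpha_i+|\beta_i|\eps_i$, and
$$
\sum_\eps p(x^\eps)\prod_i1_{\{x_i^\eps\notin A_i\}}=\sum_SM_S\prod_{i\notin S}\alpha_i\prod_{i\in S}\beta_i\leq\sum_SM_S\prod_{i\notin S}\alpha_i\prod_{i\in S}|\beta_i|=\sum_\eps p(x^\eps)\prod_i1_{\{x_i^\eps\notin A^\Pi_i\}}.
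$$
Subtract both sides from $\sum_\eps p(x^\eps)$, multiply by $\chi(x)=\chi(x^\eps)$, and integrate over $x\in\Pi^n$. The result is (\ref{two}).
\qed

\section{Fractional Brownian Motion with $H>1/2$}\label{S:fail}
In this section $H>1/2$, and $d=1$ unless stated otherwise. Put $L:=2r+3$, so that $f$ alternates between $0$ and $L$ and jumps upwards at odd integer times. An alternating trajectory also defeats the Pascal principle for the discrete time simple random walk, for reasons of parity (see \cite{MOBC04} and \cite[Sec.~2]{CS14}). The mechanism here is different. A jump of $f$ leaves a permanent gap in the sausage if it happens when the past of $X$ lies essentially below its future.

For odd integers $1\leq k\leq t-1$, let $E_k$ be the event that
\be\label{Ek}
X_s+f(s)\leq X_k+1\quad\mbox{for } s\in[0,k),\qquad X_s+f(s)\geq X_k+L-1\quad\mbox{for } s\in[k,t].
\ee
Let $\psi(t):=\P(\sup_{s\leq t}X_s\leq1)$. The first lemma below counts the gaps. The second bounds $\P(E_k)$ by a product of two persistence probabilities, as is done for points of increase of random walks in~\cite{P96}.

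\begin{lem}\label{L:gaps}
For all $t\geq2$, we have $V_t(I+f)\leq V_t(I)+L-\sum_k\P(E_k)$.
\end{lem}

\begin{lem}\label{L:incr}
There is $c=c(H,r)>0$ such that $\P(E_k)\geq c\,\psi(t)^2$ for all $t\geq2$ and all odd $1\leq k\leq t-1$.
\end{lem}

\noindent
{\bf Proof of Theorem~\ref{T:fail}.} Molchan~\cite{M99} showed that $\psi(t)=t^{H-1+o(1)}$. We use Aurzada's refinement~\cite[Theorem~1]{A11}, which gives a constant $C'$ with $\psi(t)\geq t^{H-1}(\log t)^{-C'}$ for large $t$. There are at least $(t-2)/2$ odd integers in $[1,t-1]$, so the two lemmas yield
$$
V_t(I+f)\leq V_t(I)+L-\frac c2\,(t-2)\,t^{2H-2}(\log t)^{-2C'}.
$$
Since $2H-1>0$, this implies (\ref{fail}) with $C:=2C'+1$.

For (ii), fix $t$ for which (\ref{fail}) holds. Let $W_f$ and $W_0$ be the sausages of $I+f$ and $I$ along $X^{(1)}$. Let $M:=\max_{j\geq2}\sup_{s\leq t}|X^{(j)}_s|$, which is independent of $X^{(1)}$ and has all moments. The sausage of $K+fe_1$ is contained in $W_f\times(-R-M,R+M)^{d-1}$, and the sausage of $K$ contains $W_0\times(-R+M,R-M)^{d-1}$. Therefore
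$$
\frac{V_t(K+fe_1)}{V_t(K)}\leq\frac{\E[|W_f|]}{\E[|W_0|]}\cdot\frac{\E[(R+M)^{d-1}]}{\E[(R-M)_+^{d-1}]}.
$$
The first factor is less than $1$ by (i), and the second tends to $1$ as $R\to\infty$.
\qed

\noindent
{\bf Proof of Lemma~\ref{L:gaps}.} Let $x_-$ and $x_+$ be the minimum and maximum of $X$ on $[0,t]$. The sausage of $I$ is the interval $(x_--r,\,x_++r)$. The sausage of $I+f$ lies in $J:=(x_--r,\,x_++L+r)$, which is longer by $L$. On $E_k$, it misses
$$
J_k:=(X_k+1+r,\ X_k+L-1-r)\subset J,
$$
an interval of length $L-2-2r=1$. If $E_k$ and $E_{k'}$ both occur with $k<k'$, then (\ref{Ek}) for $k'$, taken at $s=k$, gives $X_k+L\leq X_{k'}+1$. So $J_k$ and $J_{k'}$ are disjoint. The sausage of $I+f$ thus has measure at most $|J|-\sum_k1_{E_k}$, and we take expectations.
\qed

\noindent
{\bf Proof of Lemma~\ref{L:incr}.} We have $f=0$ on $[k-1,k)$, $f=L$ on $[k,k+1)$, and $0\leq f\leq L$ everywhere. Hence $E_k$ contains the intersection of the six events
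$$
\begin{array}{ll}
\{X_k-X_{k-1}\geq L\},&\{X_{k+1}-X_k\geq L\},\\[3pt]
\{X_k-X_s\geq-1\ \ \forall\,s\in[k-1,k]\},&\{X_s-X_k\geq-1\ \ \forall\,s\in[k,k+1]\},\\[3pt]
\{X_{k-1}-X_s\geq-1\ \ \forall\,s\in[0,k-1]\},\qquad&\{X_s-X_{k+1}\geq-1\ \ \forall\,s\in[k+1,t]\}.
\end{array}
$$
Each event imposes lower bounds on increments $X_u-X_s$ with $s\leq u$. Since $H>1/2$, any two such increments have nonnegative covariance:
$$
\E[(X_u-X_s)(X_{u'}-X_{s'})]=H(2H-1)\int_s^u\!\!\int_{s'}^{u'}|y-y'|^{2H-2}\,\dd y'\,\dd y\geq0.
$$
Slepian's inequality~\cite{S62} states that for a centered Gaussian vector $\xi$ with fixed variances, $\P(\xi_i\geq\lambda_i\ \forall\, i)$ is nondecreasing in the covariances. We apply it at finitely many times, comparing with the vector in which the six groups of increments are independent, and pass to the limit using continuity of $X$. It follows that $\P(E_k)$ is at least the product of the six probabilities. The increments of $X$ are invariant in law under time shifts, time reversal and change of sign. Hence this product equals
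$$
\P(X_1\geq L)^2\,\psi(1)^2\,\psi(k-1)\,\psi(t-k-1),
$$
which is at least $c\,\psi(t)^2$ because $\psi$ is positive and nonincreasing.
\qed

\begin{rmk}{\rm
The jumps of $f$ are needed in Theorem~\ref{T:fail}~(i). For continuous $f$ the sausage of $I+f$ is an interval, and its expected length is a convex, even function of $f$. It is therefore minimal at $f=0$, whatever the value of $H$.
}\end{rmk}

\begin{rmk}{\rm
For $d\geq2$, Theorem~\ref{T:fail}~(ii) refutes the Pascal principle but not the comparison (\ref{iso}) with balls. We have not determined for which $H>1/2$ that comparison holds in a fixed dimension $d\geq2$. It does fail when $H$ is close to $1$. Take $t=2$, $D_0=D_2=B_\eps$, $D_1=B_\eps+2\eps e_1$, and $D_s=\emptyset$ otherwise. As $H\uparrow1$, $(X_0,X_1,X_2)$ converges in law to $(0,\xi,2\xi)$, with $\xi$ a standard Gaussian vector. Apply inclusion--exclusion to this limit. The pairwise terms for $D$ and $D^*$ differ by $O(\eps^{2d+2})$. Since $B_\eps\cap(2\xi+B_\eps)\subset\xi+B_\eps$, the triple term vanishes for $D$ and is of order $\eps^{2d}$ for $D^*$. Thus $V_2(D)<V_2(D^*)$ in the limit for small $\eps$, and by continuity also for $H$ near $1$.
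}\end{rmk}

\end{document}
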